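\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Reconstructing Warped Extra Dimensions with a Single Unruh-DeWitt Detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of an extra dimensional geometry is fixed by the response of one Unruh-DeWitt (UD) detector that lives on a 3-brane and couples to a massless bulk scalar. We consider conformally flat orbifolds with any number $d$ of extra dimensions. For almost all compactification radii, we prove that the response determines $d$, the radii and the entire warp factor. The warp factor may be any smooth function on the orbifold, and need not be small, analytic or separable. For an accelerated detector, the exact response on any interval of energy gaps suffices. In the presence of thin branes we derive a sum rule for the mean warping. It shows that no warp factor obeying an averaged null energy condition imitates the flat model with equal radii. For multiply warped models we reach the same conclusion without an energy condition. Finally, for every $d\geq2$ we exhibit strongly warped geometries outside these classes which obey the null energy condition and have exactly the response of a flat ball.
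\end{abstract}
\maketitle

\section{Introduction}

Compact extra dimensions appear to a four dimensional observer as a tower of Kaluza-Klein (KK) modes. Two well known proposals use them to address the gauge hierarchy problem. The model of Arkani-Hamed, Dimopoulos and Dvali (ADD) relies on a large flat volume \cite{ADD}, and the Randall-Sundrum (RS) model relies on a gravitational redshift \cite{RS}. The latter has been extended to several warped dimensions \cite{CS}. Since bulk matter deforms these backgrounds, one would like to infer the geometry without assuming the form of the warp factor.

The UD detector \cite{Unruh,DeWitt} gives this question an operational meaning, because it samples a bulk field along a single worldline on the brane. Its response has been computed for flat compact dimensions \cite{Chiou,Alkofer} and for a conformally coupled field in anti-de Sitter braneworlds \cite{Jennings}. Recently Das, Krishnan and Sengupta \cite{DKS} compared the profile function of the detector in the ADD and RS models with $d=1,2$, and found a qualitative difference between them. Their comparison concerns fixed backgrounds. It gives unit weight to each KK mode and uses a form of the accelerated rate that holds far above the thresholds.

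For $d=1$ the inverse problem belongs to classical Sturm-Liouville theory \cite{Marchenko,GS}, which Low applied to KK spectra \cite{Low}. The standard theorems for $d\geq2$ use spectral data along a boundary \cite{NSU,Ramm}, whereas a detector occupies one point of the internal space. Wyman and Xi used data at one point to locate that point on a known manifold \cite{WX}. The work closest to our method is that of Eskin, Ralston and Trubowitz \cite{ERT,ER}, who obtained spectral invariants of a periodic potential by reducing it to one dimensional directional potentials.

In this work we show that one detector determines an arbitrary smooth warp factor of $d$ variables, for every $d$ and almost all radii (Result~\ref{r1}). The directional potentials are borrowed from Ref.~\cite{ERT}. The new step is to extract their full spectral measures from data at one point, in any dimension and without analyticity. We then treat the flat model with equal radii used in Ref.~\cite{DKS}, and prove that it can be distinguished from warped models with thin branes (Results~\ref{r2} and \ref{r3}). Result~\ref{r4} shows that flat and warped spaces cannot be distinguished without some restriction on the geometry.

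The paper is arranged as follows. Sec.~\ref{s2} relates the exact response to a heat kernel, and Sec.~\ref{s3} proves the reconstruction theorem. Secs.~\ref{s4} and \ref{s5} treat thin branes and multiply warped models. Sec.~\ref{s6} gives the counterexample and Sec.~\ref{s7} discusses the results. The technical estimates are proved in Apps.~\ref{aA}--\ref{aC}. The signature is mostly plus, and $C,c$ denote positive constants that may change from line to line.

\section{Response of UD detector: exact rate and heat kernel}\label{s2}

\subsection{KK modes and their brane couplings}

We compactify on $(S^1/Z_2)^d$ with the metric
\begin{equation}
ds^2=e^{2A(y)}\Big(\eta_{\mu\nu}dx^\mu dx^\nu+\sum_{j=1}^d dy_j^2\Big),\qquad y\in X=\prod_{j=1}^d[0,\pi R_j].
\label{metric}
\end{equation}
Here $A$ is smooth on the closed box $X$, the detector lives on the 3-brane at $y=0$, and $A(0)=0$. We call the geometry \emph{regular} if the even periodic extension of $A$ to $\mathbb{R}^d$ is smooth, as it is for thick branes. In general the extension has kinks, which describe thin branes. The RS model is the case $d=1$ with $e^{-A}$ linear in $y$.

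Let $\varphi=e^{(d+2)A/2}$, and expand a massless, minimally coupled, even scalar as $\Phi=\varphi^{-1}\sum_n\phi_n(x)u_n(y)$. The profiles $u_n$ are orthonormal in $L^2(X)$ and obey
\begin{equation}
Hu_n=(-\nabla^2+V)u_n=m_n^2u_n,\qquad (\partial_\perp+h)u_n\big|_{\partial X}=0,\qquad V=\frac{\nabla^2\varphi}{\varphi},\quad h=-\frac{\partial_\perp\varphi}{\varphi},
\label{H}
\end{equation}
where $\partial_\perp$ is the outward derivative. The ground state of $H$ is $\varphi$, and $\varphi(0)=1$. Thus $H$ determines $A$.

The Wightman function on the brane is a sum of four dimensional ones, with masses $m_n$ and weights $w_n=u_n(0)^2$ \cite{Jennings}. These weights can be very unequal. On the visible RS brane, $w_n/w_0$ is of the order of the squared hierarchy for $n\geq1$ \cite{DHR}. The profile function of an inertial detector with gap $E$ is
\begin{equation}
\mathcal F(E)=\sum_{m_n<E}w_n\sqrt{E^2-m_n^2}.
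\end{equation}
It is equivalent to the heat kernel of $H$ at the position of the brane,
\begin{equation}
Z(s)=\sum_nw_ne^{-sm_n^2}=\frac{4s^{3/2}}{\sqrt\pi}\int_0^\infty dE\,E\,e^{-sE^2}\mathcal F(E),\qquad {\rm Re}\,s>0.
\end{equation}
As $s\to0^+$ one has $Z(s)\sim(\pi s)^{-d/2}$ (see App.~\ref{aC}). This fixes $d$ and removes any unknown overall coupling. For $A=0$, and equally for the ADD torus,
\begin{equation}
Z(s)\propto\prod_j\theta(s/R_j^2),\qquad\theta(s)=\sum_{n\in\ZZ}e^{-sn^2}.
\label{flat}
\end{equation}

\subsection{Uniformly accelerated detector}

At acceleration $a$ the absorption rate is $\mathcal F_a(E)/[2\pi(e^{2\pi E/a}-1)]$, where \cite{Takagi,Jennings}
\begin{equation}
\mathcal F_a(E)=\frac{2a}{\pi}\sinh\frac{\pi E}{a}\sum_nw_n\int_{m_n/a}^\infty dx\,x\,K_{iE/a}(x)^2 .
\end{equation}
No condition $E\gg m_n$ is needed here. We insert the standard representations
\[
K_{i\omega}(x)^2=2\int_0^\infty dt\,K_0(2x\cosh t)\cos2\omega t,\qquad K_0(2xv)=\frac12\int_0^\infty\frac{d\sigma}{\sigma}\,e^{-v^2\sigma-x^2/\sigma},
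\]
and obtain
\begin{equation}
\mathcal F_a(E)=\frac a\pi\sinh\frac{\pi E}{a}\int_0^\infty dt\,\cos\frac{2Et}{a}\int_0^\infty d\sigma\,e^{-\sigma\cosh^2t}\,Z\Big(\frac1{a^2\sigma}\Big).
\end{equation}
Since $Z(s)\leq C(1+s^{-d/2})$, the inner integral is $O(e^{-2t})$. This justifies the interchanges and shows that $\mathcal F_a$ is analytic for $|{\rm Im}\,E|<a$. Its values on any interval therefore determine it everywhere. Uniqueness of the cosine and Laplace transforms then gives $Z$.

We say that two geometries have the \emph{same response} if their functions $\mathcal F_a$ are proportional on some interval of gaps for some $a>0$, or if their functions $\mathcal F$ are proportional at all gaps. Either condition is equivalent to proportionality of their functions $Z$.

\subsection{One extra dimension}

We use the Borg-Marchenko theorem in the following form \cite{Marchenko,GS}. Consider $-\partial^2+V$ with smooth, bounded, real $V$ on an interval $[0,L]$ or on $[0,\infty)$, with Robin or Neumann conditions at the finite ends. Then the spectral measure at $0$, or equivalently the diagonal heat kernel there, determines $L$, $V$ and the boundary conditions. Hence for $d=1$ the response determines $R_1$ and $A$, with or without thin branes.

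\section{Profile function in smoothly warped geometry models}\label{s3}

Our main result extends this conclusion to any number of extra dimensions.

\begin{result}\label{r1}
For every $d\geq2$ there is a set $\mathcal E_d\subset(0,\infty)^d$ of Lebesgue measure zero with the following property. Let a regular geometry (\ref{metric}) have radii $(R_1,\dots,R_d)\notin\mathcal E_d$. Then any regular geometry with the same response has the same number of extra dimensions, the same radii and the same warp factor, up to a permutation of the coordinates.
\end{result}

The set $\mathcal E_d$ does not depend on the warp factors. In the proof we write $\rho_j=R_j^2$. For $\ell\in\ZZ^d$ we write $\ell^2=(\ell_1^2,\dots,\ell_d^2)$, so that $\rho\cdot\ell^2=\sum_j\rho_j\ell_j^2$.

\subsection{Sum over images}

For a regular geometry $h=0$, and $V=\sum_{\nu\in\ZZ^d}V_\nu e^{i\nu\cdot\xi}$ is a smooth function of the angles $\xi_j=y_j/R_j$, even in each of them. The method of images and the Feynman-Kac formula \cite{Simon} give
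\begin{equation}
Z(s)=(\pi s)^{-d/2}e^{-sV_0}\sum_{\ell\in\ZZ^d}e^{-\pi^2\rho\cdot\ell^2/s}\,\alpha(s,\ell).
\label{images}
\end{equation}
Here $\alpha$ is the average of $\exp[-s\int_0^1dt\,(V-V_0)]$ over Brownian bridges from $\xi=0$ to $\xi=2\pi\ell$. Expanding the exponential and performing the Gaussian averages, we find
\begin{align}
\alpha(s,\ell)&=1+\sum_{p\geq1}\frac{(-s)^p}{p!}\sum_{\nu^1,\dots,\nu^p\neq0}V_{\nu^1}\cdots V_{\nu^p}\,I_{\bm\nu}(s,\ell),\label{series}\\
I_{\bm\nu}(s,\ell)&=\int_{[0,1]^p}d^pt\,\exp\Big[2\pi i\sum_kt_k\,\nu^k\cdot\ell-s\sum_j\frac{\sigma_j(t)}{\rho_j}\Big],\\
\sigma_j(t)&=\sum_{k,k'}\nu^k_j\nu^{k'}_j\big[\min(t_k,t_{k'})-t_kt_{k'}\big]\geq0 .
\end{align}
Since $|I_{\bm\nu}|\leq1$, the series converges absolutely for ${\rm Re}\,s\geq0$, however large $V$ is. By analytic continuation, Eq.~(\ref{images}) holds for ${\rm Re}\,s>0$.

Put $L=\sum_k|\nu^k|$. As a function of a single $t_k$, $\sigma_j$ is continuous and piecewise quadratic, with equal values at $0$ and $1$. Its size, its derivative and the total variation of its derivative are all at most $CL^2$. Two integrations by parts on the circle $t_k\in\mathbb R/\ZZ$ therefore give
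\begin{equation}
|\partial_\rho^\beta I_{\bm\nu}(s,\ell)|\leq\frac{C\,L^{2d+4}}{1+\max_k(\nu^k\cdot\ell)^2},\qquad|\beta|\leq d .
\label{Ibound}
\end{equation}
This holds uniformly for bounded $s$ with ${\rm Re}\,s\geq0$ and for $\rho$ in a compact subset of $(0,\infty)^d$. Note also that $L\leq\prod_k(1+|\nu^k|)$.

\subsection{The radii and the mean potential}

The response determines the distribution $\sum_nw_n\cos m_nt$, which is a locally finite sum of wave kernels over the images. By the Hadamard expansion (Ref.~\cite{Hormander}, Sec.~17.4), the image $\ell$ is singular for $t>0$ only at $t_\ell=2\pi(\rho\cdot\ell^2)^{1/2}$. Its singularity is a constant depending only on $d$ times
\[
t\Big[\chi_+^{-(d+1)/2}(t^2-t_\ell^2)-\tfrac14\bar V(\ell)\,\chi_+^{-(d-1)/2}(t^2-t_\ell^2)+\cdots\Big].
\]
Here $\chi_+^b(x)=x_+^b/\Gamma(b+1)$, the omitted terms are less singular, and $\bar V(\ell)=\sum_{\nu\cdot\ell=0}V_\nu$ is the mean of $V$ along the straight path to the image.

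The leading singularities give the numbers $\rho\cdot\ell^2$ with their multiplicities, and hence the product $\prod_j\theta(s\rho_j)$. Its smallest positive exponent is $\min_j\rho_j$. Dividing out that factor and repeating, we obtain all the radii.

We include in $\mathcal E_d$ the null set on which the $\rho_j$ are rationally dependent. Outside it, two images have equal $t_\ell$ only if they differ by signs, and then they have equal $\bar V$. Thus each $\bar V(\ell)$ with $\ell\neq0$ is determined. Taking $\ell=(1,n,\dots,n^{d-1})$ and $n\to\infty$ gives $V_0$.

\subsection{Separation of the lattice directions}

It remains to show that, for almost every $\rho$, two potentials with the same $V_0$ and the same $Z$ coincide.

Fix an integer $J\geq2$ and let $\cC=[1/J,J]^d$. Consider the triples $(\rho,V,V')$, with $\rho\in\cC$ and with $V,V'$ real and even in each angle, that satisfy
\begin{equation}
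|V_\nu|,|V'_\nu|\leq J(1+|\nu|)^{-3d-5},\qquad V_0=V_0',\qquad Z=Z',\qquad\sup|V-V'|\geq1/J .
\label{triples}
\end{equation}
They form a compact set. Let $\cS\subset\cC$ be its projection. Every smooth counterexample satisfies Eq.~(\ref{triples}) for some $J$, so it suffices to prove that $\cS$ has measure zero.

Suppose that $\cS$ has positive measure. A continuous surjection between compact metric spaces has a Borel section, so we can choose $V$ and $V'$ as measurable functions of $\rho\in\cS$.

Fix $\tau>0$. We approach the imaginary $s$ axis along
\begin{equation}
s_\Lambda=\frac{\pi^2}{\Lambda^{-2}-i\tau}\ \longrightarrow\ s_\infty=\frac{i\pi^2}{\tau}\qquad(\Lambda\to\infty).
\end{equation}
For a primitive vector $\nu\in\ZZ^d$ and an integer $N$, define the theta series of the hyperplane $\nu\cdot\ell=N$,
\begin{equation}
\Theta_{\nu,N}(\rho)=\sum_{\nu\cdot\ell=N}e^{-(\Lambda^{-2}-i\tau)\rho\cdot\ell^2}.
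\end{equation}
We call $\nu$ \emph{oblique} if it has at least two nonzero components. Otherwise $\nu=\pm e_j$ lies along an axis. The next two lemmas are proved in App.~\ref{aA}.

\begin{lemma}\label{l1}
Let $\cC'\subset(0,\infty)^d$ be a closed cube containing $\cC$ in its interior. Then
\[
\Big\|\sum_{\mu\in\ZZ^d}c_\mu(\rho)e^{i\tau\rho\cdot\mu}\Big\|_{L^2(\cC)}^2\leq C\sum_\mu\|c_\mu\|^2_{C^d(\cC')} .
\]
\end{lemma}

\begin{lemma}\label{l2}
Let $\nu,\nu_*$ be primitive, and suppose that $\nu$ is oblique or $N=0$. For every bounded measurable function $f$,
\[
\lim_{\Lambda\to\infty}\Lambda^{1-d}\int_\cC d\rho\,f\,\Theta_{\nu,N}\overline{\Theta_{\nu_*,0}}=\int_\cC d\rho\,f\,\kappa .
\]
The function $\kappa(\rho)$ is strictly positive if $N=0$ and $\nu^2=\nu_*^2$, and vanishes otherwise.
\end{lemma}

It matters that $f$ need only be measurable, since we have no control over how $V$ and $V'$ vary with $\rho$.

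For any affine subspace $Y$, projection onto suitable coordinates gives
\begin{equation}
\sum_{\ell\in Y\cap\ZZ^d}e^{-c|\ell|^2/\Lambda^2}\leq C\Lambda^{\dim Y}\qquad(\Lambda\geq1),
\label{count}
\end{equation}
with $C$ independent of $Y$. At most $2^d$ images share a frequency $\mu=\ell^2$. Hence Lemma~\ref{l1} gives $\|\Theta_{\nu,N}\|_{L^2(\cC)}\leq C\Lambda^{(d-1)/2}$, uniformly in $\nu$ and $N$. We now divide the terms of Eq.~(\ref{series}) into two groups.

\begin{enumerate}
\item \emph{Terms in which two of the $\nu^k$ are linearly independent.} Their scalar products $N_1,N_2$ with $\ell$ confine $\ell$ to a subspace of dimension $d-2$, and $\sum(1+N_1^2+N_2^2)^{-2}<\infty$. Lemma~\ref{l1} and Eqs.~(\ref{Ibound}) and (\ref{count}) then give
\[
\Big\|\sum_\ell I_{\bm\nu}(s_\Lambda,\ell)\,e^{-\pi^2\rho\cdot\ell^2/s_\Lambda}\Big\|_{L^2(\cC)}\leq CL^{2d+4}\Lambda^{(d-2)/2}.
\]
We bound the coefficients $V_{\nu^k}$ by Eq.~(\ref{triples}) and sum. The whole group is $O(\Lambda^{(d-2)/2})$ in $L^2(\cS)$.

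\item \emph{Terms in which all $\nu^k$ are multiples of one primitive $\nu$.} These depend on $\ell$ only through $N=\nu\cdot\ell$. We denote their sum by $\alpha_\nu(s,N)-1$ and put $\delta_\nu=\alpha_\nu-\alpha'_\nu$. By Eqs.~(\ref{Ibound}) and (\ref{triples}), $|\delta_\nu(s,N)|\leq C_\nu/(1+N^2)$ with $\sum_\nu C_\nu<\infty$. Each $\delta_\nu$ is continuous in $s$, uniformly on $\cS$.
\end{enumerate}

Therefore $Z(s_\Lambda)=Z'(s_\Lambda)$ implies
\begin{equation}
\Big\|\sum_\nu\sum_{N\in\ZZ}\delta_\nu(s_\infty,N)\,\Theta_{\nu,N}\Big\|_{L^2(\cS)}=o(\Lambda^{(d-1)/2}),
\label{relation}
\end{equation}
where $\nu$ runs over primitive vectors modulo sign. Along an axis we have $\Theta_{e_j,N}=e^{-\pi^2\rho_jN^2/s_\Lambda}\Theta_{e_j,0}$, so the sum over $N$ collapses to one term. Accordingly we define
\begin{equation}
D_\nu(s)=\delta_\nu(s,0)\quad(\nu\ \text{oblique}),\qquad D_{e_j}(s)=\sum_N\delta_{e_j}(s,N)\,e^{-\pi^2\rho_jN^2/s}.
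\end{equation}

Multiply the sum in Eq.~(\ref{relation}) by $\Lambda^{1-d}f\,\overline{\Theta_{\nu_*,0}}$ and integrate over $\cS$. The result tends to zero. The summable bounds above allow Lemma~\ref{l2} to be applied term by term, and only the directions with $\nu^2=\nu_*^2$ survive. They all have the same $D_\nu$, because the potentials are even in each angle. As $f$ is arbitrary, we conclude that
\begin{equation}
D_{\nu_*}(i\pi^2/\tau)=0\qquad\text{for almost every }\rho\in\cS .
\label{vanish}
\end{equation}

\subsection{Recovery of the warp factor}

Choose $\rho\in\cS$ at which Eq.~(\ref{vanish}) holds for all $\nu_*$ and all rational $\tau>0$. Each $D_\nu$ is analytic for ${\rm Re}\,s>0$ and continuous up to the positive imaginary axis, where it vanishes. By Schwarz reflection it vanishes identically.

Now consider the one dimensional operator
\begin{equation}
H_\nu=-Q_\nu\,\partial_x^2+\sum_{k\neq0}V_{k\nu}e^{ikx},\qquad Q_\nu=\sum_j\frac{\nu_j^2}{\rho_j}.
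\end{equation}
The expansion (\ref{series}) in one dimension shows that its heat kernel on the line, from $0$ to $2\pi N$, is
\[
(4\pi Q_\nu s)^{-1/2}\,e^{-\pi^2N^2/(Q_\nu s)}\,\alpha_\nu(s,N).
\]
The potential of $H_\nu$ is even. For oblique $\nu$, the identity $D_\nu=0$ thus says that $H_\nu$ and $H'_\nu$ have the same Neumann heat kernel at the end of $[0,\infty)$. For $\nu=e_j$ it says the same on $[0,\pi]$.

In both cases the Borg-Marchenko theorem gives $V_{k\nu}=V'_{k\nu}$ for all $k\neq0$. Every nonzero lattice vector is of the form $k\nu$, so $V=V'$. This contradicts Eq.~(\ref{triples}), and $\cS$ has measure zero. Since $H$ determines $A$, Result~\ref{r1} follows. \hfill$\square$

\section{Profile function in warped models with thin branes}\label{s4}

Result~\ref{r1} leaves out thin branes and equal radii, both of which occur in Ref.~\cite{DKS}. We now allow any geometry (\ref{metric}). Define
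\begin{equation}
W=\frac1{|X|}\Big(\int_XV+2\int_{\partial X}h\Big).
\label{Wdef}
\end{equation}
For the null vectors $k_j=\partial_t+\partial_{y_j}$, the Ricci tensor of Eq.~(\ref{metric}) gives
\[
\mathcal N\equiv\sum_jR_{MN}k_j^Mk_j^N=(d+2)\big(|\nabla A|^2-\nabla^2A\big).
\]
The divergence theorem turns Eq.~(\ref{Wdef}) into $W=\langle|\nabla\ln\varphi|^2-\nabla^2\ln\varphi\rangle$, where the brackets denote the average over $X$. Hence
\begin{equation}
W=\frac{d(d+2)}4\big\langle|\nabla A|^2\big\rangle+\frac12\langle\mathcal N\rangle .
\label{W}
\end{equation}
In Einstein gravity, $\langle\mathcal N\rangle\geq0$ follows from the null energy condition (NEC) in the bulk, whatever the signs of the brane tensions. It also holds for every regular geometry, since then $\langle\nabla^2A\rangle=0$.

Let $G(x)$ be the mean value of $e^{-2\pi ixn^2}$ over $n\in\ZZ$. It is a normalized Gauss sum for rational $x$, and it vanishes for irrational $x$ by Weyl's equidistribution theorem.

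\begin{result}\label{r2}
For every geometry (\ref{metric}) and every real $t$,
\begin{equation}
S(t)\equiv\lim_{\epsilon\to0^+}\frac{Z(\epsilon+it)}{Z(\epsilon)}=e^{-itW}\prod_jG\Big(\frac t{2\pi R_j^2}\Big).
\label{revival}
\end{equation}
If the response is that of the ADD model with equal radii $R$, then all $R_j=R$ and $W=0$. If in addition $\langle\mathcal N\rangle\geq0$, then $A\equiv0$.
\end{result}

Eq.~(\ref{revival}) is derived in App.~\ref{aC}. To prove the remaining statements, note that the ADD response has $|S(2\pi R^2)|=1$. Since $|G(x)|=1$ only for integer $x$, each $p_j=R^2/R_j^2$ is an integer.

For $q$ divisible by $4$, Gauss' formula reads $G(1/q)=(1-i)/\sqrt q$. Thus, for $q$ divisible by every $4p_j$,
\begin{equation}
(1+i)^d\Big(\frac q4\Big)^{d/2}S\Big(\frac{2\pi R^2}q\Big)=\Big(\prod_jp_j\Big)^{1/2}e^{-2\pi iR^2W/q}.
\label{sumrule}
\end{equation}
For the ADD response the left side equals $1$. The modulus gives $p_j=1$, and the phase at large $q$ gives $W=0$. Eq.~(\ref{W}) then gives the last statement. \hfill$\square$

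Eq.~(\ref{sumrule}) is a sum rule: for equal radii it gives $W$ directly from the profile function. The Gauss sums are those of the fractional Talbot effect \cite{BK}, and the final step follows the idea of Ambarzumian's theorem \cite{Amb}.

As a check, take the RS model with $e^A\propto1/z$ on $[z_0,z_1]$. Then $\mathcal N=0$ and $W=3/(4z_0z_1)$. This agrees with the large roots of $J_1(mz_0)Y_1(mz_1)=J_1(mz_1)Y_1(mz_0)$, which obey $m_n^2=n^2\pi^2/(z_1-z_0)^2+3/(4z_0z_1)+o(1)$.

\section{Profile function in multiply warped geometry models}\label{s5}

The doubly warped metric of Refs.~\cite{CS,DKS} is not written on a conformally flat box. After a change of coordinates it belongs to the family
\begin{equation}
ds_0^2=\eta_{\mu\nu}dx^\mu dx^\nu,\qquad ds_j^2=b_j(y_j)^2\big(ds_{j-1}^2+dy_j^2\big),\qquad j=1,\dots,d .
\label{multi}
\end{equation}
We let the $b_j$ be arbitrary smooth positive functions on $[0,\pi R_j]$ with $b_j(0)=1$, and place the detector at $y=0$.

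\begin{result}\label{r3}
If the geometry $ds_d^2$ has the response of the ADD model with $d$ equal radii $R$, then all $b_j\equiv1$ and all $R_j=R$.
\end{result}

The field equation separates into the Neumann problems
\begin{equation}
-b_j^{-(j+2)}\big(b_j^{j+2}\psi_j'\big)'+\mu_jb_j^2\psi_j=\mu_{j-1}\psi_j,\qquad\mu_d=0,\quad\mu_0=m^2 .
\label{sep}
\end{equation}
No Neumann eigenfunction vanishes at an endpoint. Every KK mass is therefore a threshold of the response, and Eq.~(\ref{flat}) forces $R^2m^2\in\ZZ$.

Suppose that $j<d$ and that $b_1=\dots=b_{j-1}=1$ is already known. Choose constant profiles in all directions except $y_j$ and $y_{j+1}$. Then $\mu=\mu_j$ can take infinitely many values, and $m^2$ runs over the eigenvalues $\lambda_n(\mu)$ of the $j$th equation.

The substitution $u=b_j^{(j+2)/2}\psi_j$ gives a Schr\"odinger equation with potential $U=U_0+\mu b_j^2$. Neither $U_0$ nor the Robin constants depend on $\mu$. The standard expansion for a smooth potential \cite{Marchenko} reads
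\[
\pi R_j\lambda_n^{1/2}=n\pi+\beta_1\lambda_n^{-1/2}+\beta_3\lambda_n^{-3/2}+o(n^{-3}).
\]
Here $\beta_1-\frac12\int U$ is independent of $U$, and $\beta_3-\frac18\int U^2$ is affine in $U$. Inverting, we obtain
\begin{equation}
\lambda_n=\frac{n^2}{R_j^2}+c_0(\mu)+\frac{R_j^2\,c_1(\mu)}{n^2}+o(n^{-2}),\qquad
c_1(\mu)=\frac{\mu^2}4\big(\langle b_j^4\rangle-\langle b_j^2\rangle^2\big)+\text{terms affine in }\mu .
\end{equation}

The second differences of the integers $R^2\lambda_n$ converge, so they are eventually constant. Hence $\lambda_n$ is eventually a polynomial in $n$, and $c_1(\mu)=0$. Since this holds for infinitely many $\mu$, the variance of $b_j^2$ vanishes and $b_j\equiv1$.

By induction only $b_d$ remains, and the metric has the form (\ref{metric}). Result~\ref{r2} gives $R_j=R$ without any energy condition. Now $Z$ is a product of one dimensional heat kernels. Dividing out the $d-1$ flat factors and applying the Borg-Marchenko theorem gives $b_d\equiv1$. \hfill$\square$

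\section{Warped geometries with a flat profile function}\label{s6}

For $d\geq2$ a shrinking angular volume can cancel the warping. Consider
\begin{equation}
ds^2=e^{2A}\big(\eta_{\mu\nu}dx^\mu dx^\nu+dr^2+r^2e^{-2f}d\Omega_{d-1}^2\big),\qquad A=\frac{d-1}{d+2}f,\qquad f=\tfrac12\ln(1+k^2r^2),
\label{twin}
\end{equation}
with the brane at $r=0$ and a reflecting wall at $r=R$. For $k=0$ the internal space is a flat ball.

\begin{result}\label{r4}
For every $d\geq2$ and every $k$, the geometry (\ref{twin}) obeys the NEC and has the same brane Wightman function as the flat ball. Its redshift $e^{A(R)}=(1+k^2R^2)^{(d-1)/(2d+4)}$ can be arbitrarily large.
\end{result}

Only radial modes are nonzero at $r=0$. Their equation and normalization involve the metric only through $e^{(d+2)A}(re^{-f})^{d-1}=r^{d-1}$. Their masses and weights are therefore independent of $k$.

Let $\bar g$ be the internal metric inside the bracket. For a null vector with internal part $v$, the contracted Ricci tensor is $[\overline{\rm Ric}-(d+2)(\bar\nabla\bar\nabla A-dA\otimes dA)](v,v)$. This form is diagonal, and its radial and angular eigenvalues are
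\begin{equation}
(d-1)f'\Big(\frac2r-\frac{3f'}{d+2}\Big),\qquad f''+\frac{d-1}rf'+(d-2)\frac{e^{2f}-1}{r^2}.
\end{equation}
Both are nonnegative, because $f\geq0$ and $rf'$ increases from $0$ and stays below $1$. If the space is doubled across the wall, the two eigenvalues acquire delta functions with coefficients $2(d-1)/R$ and $2[1/R-f'(R)]$. These are positive too. \hfill$\square$

The mechanism comes from the Melvin universe, where axisymmetric scalar waves are known not to feel the magnetic field (see, e.g., Ref.~\cite{KF}). Indeed, taking $d=2$ and $f=\frac43\ln(1+k^2r^2)$ instead gives the six dimensional Melvin solution \cite{GW}.

\section{Discussion}\label{s7}

Ref.~\cite{DKS} proposed that the profile function of a UD detector can tell the ADD model from the RS model. We have shown that it contains much more. For almost all radii, this function of one variable fixes an arbitrary smooth warp factor in any number of extra dimensions. The comparison is made in a fixed universe and does not require varying the radii. For equal radii and thin branes, the response separates the flat model from every warp factor with $\langle\mathcal N\rangle\geq0$ and from every multiply warped model.

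These are uniqueness statements for exact data and a free bulk field on a fixed background. The proofs use arbitrarily heavy KK modes and analytic continuation, so they give no estimate of the precision an experiment would need. The exceptional set in Result~\ref{r1} is not explicit. For $d\geq2$ we have not proved full reconstruction with thin branes or with equal radii. Finally, Result~\ref{r4} concerns a flat ball. We do not know whether the flat torus can be imitated by a smooth warped geometry outside the families (\ref{metric}) and (\ref{multi}).

\appendix

\section{Orthogonality of the hyperplane theta series}\label{aA}

\emph{Proof of Lemma~\ref{l1}.} Multiply each $c_\mu$ by a smooth cutoff that equals $1$ on $\cC$ and is supported in $\cC'$. Write the product as $\int d\zeta\,\hat c_\mu(\zeta)e^{i\zeta\cdot\rho}$. Minkowski's inequality and Parseval's identity for Fourier series bound the norm in question by
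\[
C\int d\zeta\,\Big(\sum_\mu|\hat c_\mu(\zeta)|^2\Big)^{1/2}.
\]
Since $(1+|\zeta|)^{-d}$ is square integrable, the Cauchy-Schwarz inequality and Plancherel's theorem give the claim. \hfill$\square$

\emph{Proof of Lemma~\ref{l2}.} First let $f$ be smooth and supported inside $\cC$. Expand the product over pairs $(\ell,\ell')$ in the two hyperplanes. After integration by parts, each pair contributes at most
\[
C\,e^{-c(|\ell|^2+|\ell'|^2)/\Lambda^2}\big(1+|\ell^2-\ell'^2|\big)^{-d-1}.
\]
Fix a large number $M$. There are three kinds of pairs.
\begin{enumerate}
\item Pairs with $|\ell^2-\ell'^2|\geq M$ contribute $O(\Lambda^{d-1}/M)$ in total.

\item If $0<|\ell^2-\ell'^2|<M$, then $\ell_j^2\neq\ell_j'^2$ for some $j$, and both $|\ell_j|$ and $|\ell'_j|$ are below $M$. One of the two is nonzero. By our hypothesis on $(\nu,N)$, the hyperplane containing that point is not of the form $\ell_j={\rm const}$. The point therefore lies in one of $O(M)$ subspaces of dimension $d-2$, and it has $O_M(1)$ partners. These pairs contribute $O_M(\Lambda^{d-2})$.

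\item If $\ell^2=\ell'^2$, then $\ell$ lies in the first hyperplane and in a mirror image of the second. Unless $N=0$ and $\nu^2=\nu_*^2$, these pairs contribute $O(\Lambda^{d-2})$. In the remaining case they form a Riemann sum, and give $\kappa(\rho)=c\int_{\nu\cdot x=0}dx\,e^{-2\rho\cdot x^2}>0$.
\end{enumerate}
Letting $\Lambda\to\infty$ and then $M\to\infty$ proves the lemma for smooth $f$.

In App.~\ref{aB} we show that
\begin{equation}
\|\Theta_{\nu_*,0}\|_{L^3(\cC)}\leq C_{\nu_*}\Lambda^{(d-1)/2}.
\label{L3}
\end{equation}
By H\"older's inequality, $\Lambda^{1-d}\Theta_{\nu,N}\overline{\Theta_{\nu_*,0}}$ is then bounded in $L^{6/5}(\cC)$. Smooth functions are dense in the dual space $L^6(\cC)$, so the limit extends to all bounded measurable $f$. \hfill$\square$

\section{Higher moments of the theta series}\label{aB}

Let $\nu=\nu_*$ have nonzero components $\nu_1,\dots,\nu_r$, and put $\vartheta(\omega)=\sum_ne^{-(\Lambda^{-2}-i\tau)\omega n^2}$. Then
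\[
\Theta_{\nu,0}=T(\rho_1,\dots,\rho_r)\prod_{j>r}\vartheta(\rho_j),
\]
where $T$ is the hyperplane sum in $r$ variables. For $r=1$ we have $T=1$, and for $r=2$ we have $T=\vartheta(\nu_2^2\rho_1+\nu_1^2\rho_2)$. By Fubini's theorem, Eq.~(\ref{L3}) follows from the bounds $\|\vartheta\|_3\leq C\Lambda^{1/2}$ and, for $r\geq3$, $\|T\|_4\leq C\Lambda^{(r-1)/2}$.

\subsection{The one dimensional series}

This estimate is classical. Let $\omega$ range over a compact interval in $(0,\infty)$. By Dirichlet's approximation theorem, $\tau\omega/2\pi=p/q+x$ with $p,q$ coprime, $q\leq\Lambda$ and $|x|\leq1/(q\Lambda)$. Put $\gamma=\omega\Lambda^{-2}-2\pi ix$. Poisson summation in each residue class modulo $q$ gives
\[
\vartheta=\frac1q\sqrt{\frac\pi\gamma}\sum_{k\in\ZZ}e^{-\pi^2k^2/(q^2\gamma)}\sum_{n\bmod q}e^{2\pi i(pn^2+kn)/q}.
\]
The Gauss sums have modulus at most $\sqrt{2q}$, and ${\rm Re}\,(q^2\gamma)^{-1}\geq c$. Hence $|\vartheta|\leq C(q|\gamma|)^{-1/2}$. There are $O(q)$ values of $p$ for each $q$, so
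\[
\int d\omega\,|\vartheta|^3\leq C\sum_{q\leq\Lambda}q^{-1/2}\int_{\mathbb R}\frac{dx}{(\Lambda^{-2}+|x|)^{3/2}}\leq C\Lambda^{3/2}.
\]

\subsection{Counting lattice polygons}

Let $r\geq3$, and let $P(\mu)$ count the pairs $\ell,\ell'$ in the hyperplane with $\ell^2+\ell'^2=\mu$. Lemma~\ref{l1} applied to $T^2$ gives $\|T\|_4^4\leq C\sum_\mu P(\mu)^2e^{-c|\mu|/\Lambda^2}$.

The Gaussian integers $z_j=\nu_j(\ell_j+i\ell'_j)$ are the sides of a closed polygon. It therefore suffices to show that the system
\begin{equation}
\sum_jz_j=\sum_jz_j'=0,\qquad|z_j|=|z'_j|\leq M,\qquad z,z'\in\ZZ[i]^r,
\end{equation}
has $O(M^{2r-2})$ solutions. We use the fact that an element of $\mathbb Q(i)$ of modulus one is, in lowest terms, a unit times $\bar\beta/\beta$.

\begin{enumerate}
\item Suppose that $|z_j+z_k|=|z'_j+z'_k|$ for all $j,k$, and that $z\neq0$. The two polygons have the same Gram matrix, so they are congruent. After conjugating $z$ if necessary, $z'$ is a unit times $(\bar\beta/\beta)z$, where $\beta$ divides every $z_j$. The number of such solutions is at most
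\[
C\sum_{\beta\neq0}(M/|\beta|)^{2r-2}\leq CM^{2r-2}.
\]
The sum converges because $r\geq3$.

\item Otherwise, after relabelling, $\Sigma=z_1+z_2$ and $\Sigma'=z'_1+z'_2$ have different moduli. By the divisor bound, the sides $z_j,z'_j$ with $j\geq3$ can be chosen in $O(M^{2r-4+\epsilon})$ ways, for any $\epsilon>0$. They fix $\Sigma$ and $\Sigma'$. The condition $|z_2|=|z_2'|$ becomes
\[
2\,{\rm Re}\big(z_1\bar\Sigma-z_1'\bar\Sigma'\big)=|\Sigma|^2-|\Sigma'|^2\neq0 .
\]
Thus $z_1\neq0$, and we can write $z_1=\beta\gamma$ with $z'_1$ equal to a unit times $\bar\beta\gamma$. The equation is real bilinear in the Gaussian integers $\beta,\gamma$, with a nonzero right side. Once the smaller of the two is fixed, the other lies on a line. This leaves at most $C\sum_{0<|\beta|\leq\sqrt M}M/|\beta|\leq CM^{3/2}$ choices. The total is $O(M^{2r-5/2+\epsilon})$.
\end{enumerate}
This proves Eq.~(\ref{L3}). \hfill$\square$

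\section{Derivation of the sum rule}\label{aC}

At high frequency a potential on a torus averages to its mean away from resonant directions (compare Ref.~\cite{AM}). We prove the version of this statement that we need, including the boundary term.

\subsection{Short time behaviour}

Let $H_0$ be the Neumann operator $-\nabla^2$ on $X$, and let $Z_0$ be its heat kernel at the origin. By the comparison principle, the heat kernels of $H$ and $H_0$ both lie between kernels $0\leq K^-\leq K^+$, in which $V$ and $h$ are replaced by large constants of either sign. These are products of one dimensional Robin kernels, so $Z^\pm(s)\sim(\pi s)^{-d/2}$. The same then holds for $Z$.

Let $\delta$ be the point source at $y=0$, and put $v=e^{-\epsilon H_0}\delta$. Then $\|v\|^2$ is of order $\epsilon^{-d/2}$, and
\begin{equation}
\|e^{-\epsilon H}\delta-v\|^2\leq Z^+(2\epsilon)-Z^-(2\epsilon)=o(\epsilon^{-d/2}).
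\label{short}
\end{equation}

\subsection{Resolvent estimate}

Let $f_k$, $k\in\mathbb N_0^d$, be the normalized cosine eigenfunctions of $H_0$, with eigenvalues $\lambda_k=\sum_jk_j^2/R_j^2$. The quadratic form of $H-H_0$ is $B(u,u')=\int_XVuu'+\int_{\partial X}huu'$. Integration by parts gives
\begin{equation}
|B_{kk'}|\leq C\sum_j\prod_{i\neq j}(1+|k_i-k'_i|)^{-2},\qquad B_{kk}=W+O\big((\min_jk_j)^{-2}\big).
\label{B}
\end{equation}
The factor $2$ in Eq.~(\ref{Wdef}) arises because a squared cosine at an endpoint is twice its mean.

Since $|n^2-n_0^2|\geq(n-n_0)^2$ for $n,n_0\geq0$, we have, uniformly in $x\in\mathbb R$ and $M\geq1$,
\begin{equation}
\sum_{n\geq0}\frac1{\max(M,|n^2/R_j^2-x|)}\leq CM^{-1/2}.
\label{column}
\end{equation}
We can therefore fix $\eta$ so large that $\sum_{k'}|B_{kk'}|/|\lambda_{k'}-z|\leq\frac12$ for all $k$ and all $z=x+i\eta$.

The coefficients of $g=(H-z)^{-1}v$ obey
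\begin{equation}
(\lambda_k-z)g_k+\sum_{k'}B_{kk'}g_{k'}=v_k,\qquad|v_k|\leq Ce^{-\epsilon\lambda_k}.
\label{res}
\end{equation}
The sum equals $B(g,f_k)$ and is bounded in $k$. Hence $\sup_k|(\lambda_k-z)g_k|$ is finite, and by our choice of $\eta$ it is at most $2\sup_k|v_k|$. Thus $|g_k|\leq C/|\lambda_k-z|$, uniformly in $x$ and $\epsilon$.

\subsection{Removal of the resonant modes}

Fix $M\geq1$. Call $k$ \emph{resonant} if some $k_j\leq M$, or if some $k'\neq k$ satisfies both $|\lambda_k-\lambda_{k'}|\leq2M$ and $|k_i-k'_i|\leq M$ for all $i$ except at most one index $j$.

There are $O_M(N^{d-1}\ln N)$ resonant modes with $|k|\leq N$. Indeed, if only the $j$th component changes, then $k_j$ is bounded. Suppose instead that a component $i\neq j$ changes. Then $k_j^2-k_j'^2=O(N)$, which allows $O(N\ln N)$ pairs $(k_j,k'_j)$. With these and the other components fixed, $\lambda_k-\lambda_{k'}$ is a nonconstant linear function of $k_i$, which leaves $O(1)$ values.

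Put $g_k^0=v_k/(\lambda_k+W-z)$. For nonresonant $k$ and $|x-\lambda_k|\leq M$, Eqs.~(\ref{B})--(\ref{res}) give
\[
|g_k-g_k^0|\leq\frac{CM^{-1/2}}{|\lambda_k-z|}.
\]
In all other cases the same bound holds without the factor $M^{-1/2}$.

By the spectral theorem, $\int dx\,\|g\|^2=\int dx\,\|g^0\|^2=\pi\|v\|^2/\eta$. Consequently
\[
\int dx\,\|g-g^0\|^2\leq2\int dx\sum_k|g_k-g_k^0|\,|g_k^0|\leq CM^{-1/2}\sum_k|v_k|+C\sum_{k\ {\rm resonant}}|v_k| .
\]
Letting $\epsilon\to0$ and then $M\to\infty$ shows that the left side is $o(\epsilon^{-d/2})$. Hence $\|g\|^2-\|g^0\|^2$ is $o(\epsilon^{-d/2})$ in $L^1(dx)$.

Finally, we have
\[
\int dx\,e^{-itx}\|g\|^2=\frac\pi\eta\,e^{-\eta|t|}\,(v,e^{-itH}v),
\]
and the same identity holds for $g^0$ with $H_0+W$ in place of $H$. Together with Eq.~(\ref{short}), this yields
\begin{equation}
Z(2\epsilon+it)=e^{-itW}Z_0(2\epsilon+it)+o(\epsilon^{-d/2}).
\end{equation}
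Eq.~(\ref{revival}) now follows from Eq.~(\ref{flat}) and the limit $\theta(\epsilon+2\pi ix)/\theta(\epsilon)\to G(x)$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{ADD} N. Arkani-Hamed, S. Dimopoulos and G. Dvali, Phys. Lett. B \textbf{429}, 263 (1998).
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. \textbf{83}, 3370 (1999).
\bibitem{CS} D. Choudhury and S. SenGupta, Phys. Rev. D \textbf{76}, 064030 (2007).
\bibitem{Unruh} W. G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).
\bibitem{DeWitt} B. S. DeWitt, in \emph{General Relativity: An Einstein Centenary Survey} (Cambridge University Press, 1979).
\bibitem{Chiou} D.-W. Chiou, \emph{Response of the Unruh-DeWitt detector in flat spacetime with a compact dimension}, arXiv:1605.06656.
\bibitem{Alkofer} N. Alkofer, G. D'Odorico, F. Saueressig and F. Versteegen, Phys. Rev. D \textbf{94}, 104055 (2016).
\bibitem{Jennings} D. Jennings, \emph{Kaluza-Klein reduction for the Unruh brane}, arXiv:gr-qc/0702021.
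\bibitem{DKS} A. Das, A. Krishnan and S. Sengupta, \emph{Distinguishing flat and warped extra dimensions with Unruh-DeWitt detectors}, arXiv:2610.13016.
\bibitem{Marchenko} V. A. Marchenko, \emph{Sturm-Liouville Operators and Applications} (Birkh\"auser, 1986).
\bibitem{GS} F. Gesztesy and B. Simon, Commun. Math. Phys. \textbf{211}, 273 (2000).
\bibitem{Low} I. Low, \emph{Measuring the shape of the extra dimension}, arXiv:hep-ph/0608286.
\bibitem{NSU} A. Nachman, J. Sylvester and G. Uhlmann, Commun. Math. Phys. \textbf{115}, 595 (1988).
\bibitem{Ramm} A. G. Ramm, \emph{A non-overdetermined inverse problem of finding the potential from the spectral function}, arXiv:math-ph/0011035.
\bibitem{WX} E. L. Wyman and Y. Xi, \emph{Can you hear your location on a manifold?}, arXiv:2304.04659.
\bibitem{ERT} G. Eskin, J. Ralston and E. Trubowitz, Commun. Pure Appl. Math. \textbf{37}, 647 and 715 (1984).
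\bibitem{ER} G. Eskin and J. Ralston, \emph{Inverse spectral problems in rectangular domains}, arXiv:math/0407213.
\bibitem{DHR} H. Davoudiasl, J. L. Hewett and T. G. Rizzo, Phys. Rev. Lett. \textbf{84}, 2080 (2000).
\bibitem{Takagi} S. Takagi, Prog. Theor. Phys. Suppl. \textbf{88}, 1 (1986).
\bibitem{Simon} B. Simon, \emph{Functional Integration and Quantum Physics} (Academic Press, 1979).
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, 1985).
\bibitem{BK} M. V. Berry and S. Klein, J. Mod. Opt. \textbf{43}, 2139 (1996).
\bibitem{Amb} V. Ambarzumian, Z. Phys. \textbf{53}, 690 (1929).
\bibitem{KF} R. A. Konoplya and R. D. B. Fontana, Phys. Lett. B \textbf{659}, 375 (2008).
\bibitem{GW} G. W. Gibbons and D. L. Wiltshire, Nucl. Phys. B \textbf{287}, 717 (1987).
\bibitem{AM} N. Anantharaman and F. Maci\`a, J. Eur. Math. Soc. \textbf{16}, 1253 (2014).
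\end{thebibliography}
\end{document}
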